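\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\def \Z{\mathbb{Z}}
\def \Q{\mathbb{Q}}
\def \C{\mathbb{C}}
\def \AA{\mathbb{A}}
\def \PP{\mathbb{P}}
\def \Gm{\mathbb{G}_m}
\def \X{\mathcal{X}}
\def \Y{\mathcal{Y}}
\def \W{\mathcal{W}}
\def \D{\mathcal{D}}
\def \E{\mathcal{E}}
\def \A{\mathcal{A}}
\def \B{\mathcal{B}}
\def \L{\mathcal{L}}
\def \P{\mathcal{P}}
\def \O{\mathcal{O}}

\def \Hom{\operatorname{Hom}}
\def \RHom{\operatorname{RHom}}
\def \sHom{R\mathcal{H}om}
\def \Ext{\operatorname{Ext}}
\def \Tor{\operatorname{Tor}}
\def \GL{\operatorname{GL}}
\def \SL{\operatorname{SL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{CONJ}{Conjecture}

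\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{REM}{Remark}
\newtheorem*{QUEST}{Question}

\begin{document}
\title{Orbifold surfaces, mutations and strong exceptional collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orlov conjectured that every smooth projective toric Deligne--Mumford stack has a full strong exceptional collection. We prove this in dimension two, with no positivity assumption on the anticanonical class. More generally, let $\X$ be a smooth projective complex Deligne--Mumford surface with trivial generic stabilizer and rational coarse space. We show that the following are equivalent: (1) the curves along which $\X$ has nontrivial stabilizers are rational, (2) $\X$ has a full exceptional collection, and (3) $\X$ has a full strong exceptional collection of torsion-free sheaves. In particular, such a collection exists on the canonical stack of every rational surface with quotient singularities, and so of every log del Pezzo surface.
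\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
This paper has two aims: (1) to prove, in dimension two, Orlov's conjecture on strong exceptional collections for toric stacks, and (2) to decide which orbifold surfaces with rational coarse space carry such a collection.

We work over $\C$. For a smooth Deligne--Mumford stack $\X$ we write $D(\X)$ for its bounded derived category of coherent sheaves. An exceptional collection $(E_1, \ldots, E_n)$ in $D(\X)$ is \emph{full} if it generates $D(\X)$, and \emph{strong} if $\Ext^k(E_i, E_j) = 0$ for all $i, j$ and all $k \neq 0$. A full strong exceptional collection identifies $D(\X)$ with the derived category of an acyclic quiver with relations \cite{Bondal}. Without strongness one gets only a differential graded algebra.

Kawamata proved that smooth projective toric stacks have full exceptional collections \cite{Ka-toric}. King's conjecture, which asked for full strong collections of line bundles, fails already for toric surfaces \cite{HP-King}, and also for toric Fano varieties \cite{Efimov}. The following replacement is recorded in \cite[Conjecture 1.6]{Efimov}.

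\begin{CONJ}[Orlov]
Every smooth projective toric Deligne--Mumford stack has a full strong exceptional collection.
\end{CONJ}

Borisov and Hua proved this for Fano stacks of dimension or Picard number at most two \cite{BH}. Ishii and Ueda used dimer models to treat two-dimensional stacks with nef anticanonical class \cite{IU-dimer}. Both constructions produce line bundles, so by \cite{HP-King} neither extends to all surfaces. We now describe our results.

\smallskip
\noindent \textbf{Strong collections on orbifold surfaces.}
By an \emph{orbifold surface} we mean a connected smooth proper Deligne--Mumford stack $\X$ of dimension two, with trivial generic stabilizer and projective coarse space $X$. Its stabilizers can be arbitrary finite subgroups of $\GL_2(\C)$. A \emph{branch curve} is an irreducible curve in $X$ whose general point has nontrivial stabilizer. Branch curves may be singular, and we call one \emph{rational} if its normalization is $\PP^1$.

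\begin{THM}[Strong collections on orbifold surfaces] \label{th-intro-main}
Let $\X$ be an orbifold surface whose coarse space is rational. The following are equivalent:
\begin{itemize}
\item[(1)] Every branch curve of $\X$ is rational.
\item[(2)] $D(\X)$ has a full exceptional collection.
\item[(3)] $D(\X)$ has a full strong exceptional collection of torsion-free sheaves.
\end{itemize}
\end{THM}

\begin{THM}[Orlov's conjecture in dimension two] \label{th-intro-toric}
Every two-dimensional smooth projective toric Deligne--Mumford stack, with or without generic stabilizer, has a full strong exceptional collection.
\end{THM}

Theorem \ref{th-intro-main} also has the following special cases.

\begin{COR} \label{cor-intro}
Full strong exceptional collections exist on:
\begin{itemize}
\item[(i)] the canonical stack of any projective rational surface with quotient singularities, in particular of any log del Pezzo surface;
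\item[(ii)] the stack $[S/G]$, for any finite group $G$ acting faithfully on a smooth projective surface $S$ such that $S/G$ and the components of the branch divisor are rational.
\end{itemize}
\end{COR}

The closest earlier result is \cite[Theorem 1.4]{IU-McKay}. It gives full exceptional collections in case (i), but these are not strong in general. Another line of work keeps the vanishing of higher Ext groups and gives up exceptionality. Hille and Perling construct tilting bundles on smooth rational surfaces by universal extensions \cite{HP-tilting}, and Gugiatti and Rota obtain tilting complexes in the same way on certain log del Pezzo stacks \cite{GR}. Bakhtary shows that a smooth blow-up has a tilting bundle if the ambient variety and the center do \cite{Bakhtary}. The summands of these tilting objects need not be exceptional.

\smallskip
\noindent \textbf{Enlarging strong collections by mutations.}
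The category $D(\X)$ is built from that of a minimal rational surface by repeatedly adding exceptional torsion sheaves. Sheaves added at different stages can have both a nonzero $\Hom$ and a nonzero $\Ext^1$ between them, and no shift repairs this. Instead we mutate each new sheaf into a torsion-free one before going on.

Replacing a torsion sheaf by the kernel of a map onto it is also the mechanism in \cite{Bakhtary}. The difficulty here is to keep the kernel exceptional and the collection strong. For this we introduce \emph{anchored collections} (Definition \ref{def-anchored}). Roughly, these are strong collections $(E_1, \ldots, E_r, F_1, F_0)$ with an epimorphism $F_1 \to F_0$ through which all maps $E_i \to F_0$ lift. The last pair can then be mutated any number of times without losing strongness. After enough mutations there is room to absorb one more sheaf, and the result is again anchored (Theorem \ref{th-adjoin}).

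\smallskip
\noindent \textbf{Orbifold surfaces as modifications of root stacks.}
In Section \ref{sec-roots} we construct anchored collections of vector bundles on root stacks of smooth rational surfaces. In Section \ref{sec-modifications} we carry them to arbitrary orbifold surfaces by two kinds of local modification. The geometry used there is known. The reduction to cyclic stabilizers follows \cite{IU-McKay}, and the functor for a weighted blow-up is Kawamata's \cite{Ka-crepant, Ka-toric2}. Twisting by a high power of an ample bundle to control the gluing is also a familiar device (see \cite{CM}). What we add is a choice of generators for the complement of Kawamata's functor that have no higher Ext groups from the transform of any torsion-free sheaf (Proposition \ref{prop-weighted}). This lets the induction continue after local freeness has been lost.

\begin{REM}
We do not prove Orlov's conjecture in dimension three or more. Our argument uses that a torsion-free sheaf has no higher Tor with a Cartier divisor. The corresponding statement for the exceptional locus of a flip is false.
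\end{REM}

\begin{QUEST}
Can the sheaves in Theorem \ref{th-intro-main}(3) always be chosen locally free?
\end{QUEST}

\bigskip
\noindent{\bf Notation.}
\begin{itemize}
\item Sheaves are coherent, and $F^n$ is the direct sum of $n$ copies of $F$. The dual of a vector space $V$ is $V^*$.
\item $\pi: \X \to X$ is the map to the coarse space. A line bundle on $X$ and its pull-back have the same name.
\item In a semiorthogonal decomposition $\langle \A_1, \ldots, \A_n \rangle$ there are no maps from a later term to an earlier one. ${}^\perp\A$ consists of the objects $T$ with $\RHom(T, \A) = 0$.
\item $\P$ is a closed class of sheaves (Definition \ref{def-closed}).
\item $\X' \xleftarrow{q} \W \xrightarrow{p} \X$ is a modification, and $\Phi = Rp_* q^*$ is its functor (Section \ref{subsec-modifications}).
\end{itemize}

\section{Preliminaries} \label{sec-prelim}
\subsection{Mutations} \label{subsec-mutations}
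We need two facts from \cite{Bondal}, valid on any smooth proper Deligne--Mumford stack $\X$. First, if $\A \subset D(\X)$ is generated by an exceptional collection, then $D(\X) = \langle \A, {}^\perp\A \rangle$.

Second, let $(F, B)$ be consecutive members of an exceptional collection. Suppose they are sheaves with $\Ext^{>0}(F, B) = 0$, and put $H = \Hom(F, B)$. Suppose that evaluation is surjective, so that we have an exact sequence
\begin{equation} \label{equ-mutation}
0 \to Q \to H \otimes F \to B \to 0.
\end{equation}
Replacing $(F, B)$ by $(Q, F)$ gives an exceptional collection generating the same subcategory. Moreover $\RHom(Q, F) = H^*$, where $\alpha \in H^*$ acts as the restriction of $\alpha \otimes 1$.

\subsection{Orbifold surfaces} \label{subsec-orbifolds}
Let $\X$ be an orbifold surface. The functor $\pi_*$ is exact. Let $x \in X$ have stabilizer $G$, viewed in $\GL_2(\C)$ through its action on the tangent space. There is an affine scheme $U$ with \'etale maps $U \to X$ and $U \to \AA^2/G$ such that the base changes of $\X$ and of $[\AA^2/G]$ to $U$ are isomorphic (use \cite[Lemma 2.2.3]{AV} and linearize the action). We shrink $U$ so that the preimages of $x$ and of the origin are the same single point, and call $U$ a \emph{chart} at $x$.

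\begin{proposition} \label{prop-bottom}
Suppose that $X$ is smooth and all stabilizers of $\X$ are cyclic. Then the branch curves are smooth and form a simple normal crossings divisor, and $\X$ is the iterated root stack of $X$ along them.
\end{proposition}
\begin{proof}
By the Chevalley--Shephard--Todd theorem each stabilizer is generated by reflections. Being cyclic, it is a diagonal group $\mu_r \times \mu_s$ with $r$ and $s$ coprime. So the branch divisor has normal crossings. The two branches at a crossing have different orders, hence lie on different components. Thus the iterated root stack is smooth, with the same coarse space and ramification as $\X$. A smooth separated Deligne--Mumford stack with trivial generic stabilizer is determined by these data \cite[Theorem 1]{GS}.
\end{proof}

\subsection{Root stacks} \label{subsec-prelim-roots}
Let $\D$ be a smooth divisor on an orbifold surface $\Y$, and let $\rho: \Y' \to \Y$ be the $r$-th root stack along $\D$. Write $\rho^*\D = r\E$, and let $g: \E \to \D$ be the induced $\mu_r$-gerbe. We regard sheaves on $\E$ as sheaves on $\Y'$. By \cite[Theorem 1.6]{IU-McKay}, the functors $\rho^*: D(\Y) \to D(\Y')$ and $g^*: D(\D) \to D(\Y')$ are fully faithful, and
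$$D(\Y') = \langle \B_{1-r}, \ldots, \B_{-1}, \rho^*D(\Y) \rangle, \qquad \B_j = g^*D(\D) \otimes \O(-j\E).$$
We have $\omega_{\Y'} = \rho^*\omega_\Y \otimes \O((r-1)\E)$. So Serre duality moves the first $r-1$ terms to the right:
\begin{equation} \label{equ-root-sod}
D(\Y') = \langle \rho^*D(\Y), \B_0, \B_1, \ldots, \B_{r-2} \rangle.
\end{equation}

\section{Enlarging strong collections by mutations} \label{sec-anchored}
In this section all sheaves live on a fixed smooth proper Deligne--Mumford stack. We define anchored collections and show how to add sheaves to them.

\subsection{Anchored collections}
\begin{definition}[Closed class] \label{def-closed}
A class $\P$ of sheaves is \emph{closed} if it contains $0$ and is stable under isomorphisms, extensions, and kernels of epimorphisms between its members.
\end{definition}

Vector bundles form a closed class, and so do torsion-free sheaves. For a fixed sheaf $B$, the sheaves $P$ with $\Ext^{>0}(P, B) = 0$ form a closed class. Intersections of closed classes are closed.

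\begin{definition}[Anchored collection] \label{def-anchored}
An \emph{anchored collection} is a strong exceptional collection of sheaves $(E_1, \ldots, E_r, F_1, F_0)$ with $\dim \Hom(F_1, F_0) \geq 3$, together with exact sequences
\begin{equation} \label{equ-anchored}
0 \to K \to F_1 \xrightarrow{\alpha} F_0 \to 0, \qquad 0 \to E_i \to F_0^{n_i} \to R_i \to 0 \quad (1 \leq i \leq r),
\end{equation}
such that every map $E_i \to F_0$ lifts through $\alpha$. We call $F_1$ the \emph{anchor} and $F_0, K, R_1, \ldots, R_r$ the \emph{auxiliary sheaves}. The collection \emph{lies in} a closed class $\P$ if its auxiliary sheaves belong to $\P$. Then $F_1$ and the $E_i$ belong to $\P$ as well.
\end{definition}

All our anchored collections come from the next lemma.

\begin{lemma}[Hyperplane criterion] \label{lem-hyperplane}
Let $(E_1, \ldots, E_r, F, B)$ be a strong exceptional collection of sheaves, with exact sequences $0 \to E_i \to F^{n_i} \to R_i \to 0$. Suppose that $H = \Hom(F, B)$ has dimension at least $3$ and contains a hyperplane $H_0$ for which the maps
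\begin{equation} \label{equ-hyperplane}
H_0 \otimes F \to B, \qquad H_0 \otimes \Hom(E_i, F) \to \Hom(E_i, B) \quad (1 \leq i \leq r)
\end{equation}
are surjective. Let $Q$ be as in \eqref{equ-mutation}. Then $(E_1, \ldots, E_r, Q, F)$ is an anchored collection generating the same subcategory. Its auxiliary sheaves are $F$, $\ker(H_0 \otimes F \to B)$ and the $R_i$.
\end{lemma}
\begin{proof}
By Section \ref{subsec-mutations} the new collection is exceptional and $\RHom(Q, F) = H^*$. Applying $\Hom(E_i, -)$ to \eqref{equ-mutation} and using \eqref{equ-hyperplane} gives $\Ext^{>0}(E_i, Q) = 0$. So the collection is strong.

Let $\alpha \in H^*$ have kernel $H_0$. The first surjection in \eqref{equ-hyperplane} says that $Q + H_0 \otimes F = H \otimes F$. Hence $\alpha: Q \to F$ is surjective, with kernel $Q \cap (H_0 \otimes F)$. The other surjections say that
$$\Hom(E_i, Q) + H_0 \otimes \Hom(E_i, F) = H \otimes \Hom(E_i, F).$$
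Applying $\alpha \otimes 1$ shows that $\Hom(E_i, Q) \to \Hom(E_i, F)$ is surjective.
\end{proof}

\begin{lemma}[Mutating the last pair] \label{lem-amplify}
Let $(E_1, \ldots, E_r, F_1, F_0)$ be an anchored collection in a closed class $\P$. Let $F_2$ be the kernel of the evaluation map $\Hom(F_1, F_0) \otimes F_1 \to F_0$. Then $(E_1, \ldots, E_r, F_2, F_1)$ is an anchored collection in $\P$ generating the same subcategory.
\end{lemma}
\begin{proof}
Lift each embedding $E_i \to F_0^{n_i}$ through $\alpha$. The lift $E_i \to F_1^{n_i}$ is injective. Its cokernel is an extension of $R_i$ by $K^{n_i}$, so it belongs to $\P$. Now apply Lemma \ref{lem-hyperplane} with $F = F_1$, $B = F_0$ and any hyperplane $H_0$ containing $\alpha$. The remaining auxiliary sheaves, $F_1$ and $\ker(H_0 \otimes F_1 \to F_0)$, belong to $\P$ because $\P$ is closed.
\end{proof}

\subsection{Adding sheaves to an anchored collection}
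\begin{proposition} \label{prop-adjoin-one}
Let $(E_1, \ldots, E_r, F_1, F_0)$ be an anchored collection in a closed class $\P$. Let $B$ be a sheaf such that $(E_1, \ldots, E_r, F_1, F_0, B)$ is exceptional. Suppose that $\Ext^{>0}(P, B) = 0$ for all $P \in \P$, and that $B$ is a quotient of some $F_1^n$. Then the subcategory generated by this longer collection is generated by an anchored collection $(E_1, \ldots, E_{r+1}, Q, F)$ with the following properties:
\begin{itemize}
\item[(a)] $F$ and the cokernels $R_1, \ldots, R_{r+1}$ of the new collection belong to $\P$.
\item[(b)] Both $Q$ and the kernel $K$ of the new collection are kernels of epimorphisms from direct sums of copies of $F$ onto $B$.
\item[(c)] $F_1$ is a quotient of $Q$.
\end{itemize}
\end{proposition}
\begin{proof}
Iterating Lemma \ref{lem-amplify} gives anchored collections $(E_1, \ldots, E_r, F_{j+1}, F_j)$ in $\P$ for all $j \geq 0$. Put $V_j = \Hom(F_j, F_{j-1})$, and let $\alpha_j \in V_j$ be the distinguished epimorphism. Then $V_{j+1} = V_j^*$, so all $V_j$ have the same dimension $h \geq 3$. For $j \geq 1$ we have exact sequences
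\begin{equation} \label{equ-F-j}
0 \to F_{j+1} \to V_j \otimes F_j \to F_{j-1} \to 0.
\end{equation}
Put $M_j = \Hom(F_j, B)$ and $m_j = \dim M_j$. Since $F_{j-1} \in \P$, we get exact sequences
\begin{equation} \label{equ-M-j}
0 \to M_{j-1} \to V_{j+1} \otimes M_j \to M_{j+1} \to 0,
\end{equation}
whose second map is composition. We have $m_1 \geq 1$, and $m_j \geq m_{j-1}$ because $\alpha_j$ is surjective. Hence $m_{j+1} = h m_j - m_{j-1} \geq 2m_j$ for $j \geq 1$. We can therefore fix $j \geq 2$ with
\begin{equation} \label{equ-choice-j}
m_{j-1} - m_{j-2} \geq h.
\end{equation}

The exceptional collection $(E_1, \ldots, E_r, F_{j+1}, F_j, B)$ is strong, since the members before $B$ form a strong collection of sheaves in $\P$. We apply Lemma \ref{lem-hyperplane} to it, with $E_{r+1} = F_{j+1}$, $F = F_j$ and $H = M_j$. For $i \leq r$ we use the embeddings $E_i \to F_j^{n_i}$ of the $j$-th anchored collection, and for $E_{r+1}$ we use \eqref{equ-F-j}. Each surjectivity in \eqref{equ-hyperplane} is an open condition on the hyperplane $H_0$. Hyperplanes form an irreducible variety, so it suffices to satisfy the conditions separately.

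First let $H_0$ contain the proper subspace $M_{j-1} \circ \alpha_j$ of $M_j$. The sheaf $F_{j-1}$ surjects onto $F_1$, so $B$ is a quotient of $F_{j-1}^n$. Hence $H_0 \otimes F_j \to B$ is surjective. For $i \leq r$, any map $E_i \to B$ extends along the embedding $E_i \to F_{j-1}^{n_i}$, because the cokernel belongs to $\P$. This embedding lifts through $\alpha_j$. So $H_0 \otimes \Hom(E_i, F_j) \to \Hom(E_i, B)$ is surjective.

It remains to treat $E_{r+1}$. For $u \in M_j^*$ define
$$\tilde{u}: M_{j-1} \to V_j^*, \qquad \tilde{u}(\phi)(\gamma) = u(\phi \circ \gamma).$$
By \eqref{equ-M-j}, for $u \neq 0$ the map $V_{j+1} \otimes \ker(u) \to M_{j+1}$ is surjective if and only if $\tilde{u}$ is surjective. The sequence \eqref{equ-M-j} for $j-1$ shows that composition $V_j \otimes M_{j-1} \to M_j$ is surjective with kernel of dimension $m_{j-2}$. So the maps $\tilde{u}$ form a linear subspace of codimension $m_{j-2}$ in $\Hom(M_{j-1}, V_j^*)$. The non-surjective maps form a subvariety of codimension $m_{j-1} - h + 1$, and this exceeds $m_{j-2}$ by \eqref{equ-choice-j}. Hence some $\tilde{u}$ is surjective.

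Lemma \ref{lem-hyperplane} now gives the collection, together with (a) and (b). For (c), compose the epimorphisms $Q \to F_j \to \cdots \to F_1$.
\end{proof}

\begin{theorem}[Enlarging an anchored collection] \label{th-adjoin}
Consider an anchored collection in a closed class $\P$, with anchor $F_1$. Let $B_1, \ldots, B_s$ be sheaves which extend it on the right to an exceptional collection. Assume the following:
\begin{itemize}
\item[(i)] $\Ext^{>0}(P, B_t) = 0$ for every auxiliary sheaf $P$ and every $t$.
\item[(ii)] $\Ext^k(B_t, B_{t'}) = 0$ for all $k \geq 2$ and all $t, t'$.
\item[(iii)] Each $B_t$ is a quotient of some $F_1^n$.
\item[(iv)] The kernel of any epimorphism from a member of $\P$ onto some $B_t$ belongs to $\P$.
\end{itemize}
Then the subcategory generated by the extended collection is generated by an anchored collection in $\P$. Its anchor surjects onto $F_1$. For each $t$, it also surjects onto the kernel $Q_t$ of some epimorphism from a member of $\P$ onto $B_t$.
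\end{theorem}
\begin{proof}
Let $\P_t$ be the closed class of all $P \in \P$ with $\Ext^{>0}(P, B_{t'}) = 0$ for $t' \geq t$. By (i) the given collection lies in $\P_1$.

Suppose that $B_1, \ldots, B_{t-1}$ have been absorbed into an anchored collection in $\P_t$ whose anchor surjects onto $F_1$. By (iii), Proposition \ref{prop-adjoin-one} applies to it with $B = B_t$. The new kernel $K$ fits in an exact sequence $0 \to K \to F^n \to B_t \to 0$ with $F \in \P_t$. So $K \in \P_{t+1}$ by (ii) and (iv). The other auxiliary sheaves belong to $\P_t \subset \P_{t+1}$. The new anchor $Q_t$ surjects onto the previous one. After $s$ steps we have a collection in $\P_{s+1} = \P$ with the stated properties.
\end{proof}

\section{Anchored collections on root stacks} \label{sec-roots}
In this section $\P$ is the class of vector bundles, and we call an anchored collection in $\P$ \emph{locally free}. Condition (iv) of Theorem \ref{th-adjoin} holds whenever $B_t$ is a line bundle on the surface or on a Cartier divisor. We begin with the minimal rational surfaces.

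\begin{example}[The projective plane] \label{ex-P2}
Mutating Beilinson's collection $(\O, \O(1), \O(2))$ gives the full strong collection $(\Omega^1(1), \O, \O(2))$. Let $V = H^0(\O(1))$ and $H = H^0(\O(2))$. The Euler sequence embeds $\Omega^1(1)$ in $V \otimes \O$ with cokernel $\O(1)$. It also shows that $\Hom(\Omega^1(1), \O(2))$ is the cokernel of $V \to V^* \otimes H$.

Choose $u \in H^*$ defining a nondegenerate symmetric form on $V$, and put $H_0 = \ker(u)$. Then $H_0$ has no base point, since evaluation at a point is a form of rank one. As $u$ induces a bijection $V \to V^*$, the space $V^* \otimes H_0$ surjects onto $\Hom(\Omega^1(1), \O(2))$. So Lemma \ref{lem-hyperplane} gives a full locally free anchored collection on $\PP^2$.
\end{example}

\begin{example}[Hirzebruch surfaces] \label{ex-Hirzebruch}
Let $f$ be a fiber of the ruling $\mathbb{F}_e \to \PP^1$. Let $L$ be the line bundle of degree one on $f$ whose direct image is $\O(2) \oplus \O(e+2)$. The collection $(\O(-f), \O, L, L(f))$ is full by \cite{Orlov}, and pushing forward to $\PP^1$ shows that it is strong. There is an exact sequence $0 \to \O(-f) \to \O^2 \to \O(f) \to 0$.

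With coordinates $s, t$ on $\PP^1$, consider the hyperplane
$$H_0 = \langle s^2, t^2 \rangle \oplus \C[s,t]_{e+2} \subset H^0(L).$$
It generates $L$, and $sH_0 + tH_0 = H^0(L(f))$. So Lemma \ref{lem-hyperplane} turns $(\O(-f), \O, L)$ into an anchored collection with auxiliary sheaves $\O$, $\ker(H_0 \otimes \O \to L)$ and $\O(f)$. None of these has higher Ext groups into $L(f)$. Also, $L(f)$ is globally generated and the anchor surjects onto $\O$. Hence Theorem \ref{th-adjoin} adds $L(f)$, giving a full locally free anchored collection on $\mathbb{F}_e$.
\end{example}

Let $\Y$ be an orbifold surface with abelian stabilizers. We say that a vector bundle on $\Y$ \emph{contains all characters} if, at every point, each character of the stabilizer occurs in the fiber.

\begin{proposition} \label{prop-roots}
Let $Y$ be a smooth projective rational surface. Let $\Y$ be an iterated root stack of $Y$ along a simple normal crossings divisor with rational components. Then $\Y$ has a full locally free anchored collection whose anchor contains all characters.
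\end{proposition}
\begin{proof}
First let $\Y = Y$. This surface is obtained from $\PP^2$ or some $\mathbb{F}_e$ by blowing up points. By the two examples it is enough to pass through one blow-up $\sigma: Y_1 \to Y_0$, with exceptional curve $C$. We have $D(Y_1) = \langle \sigma^*D(Y_0), \O_C \rangle$ by \cite{Orlov}. The pull-back of a locally free anchored collection is again one, and its bundles are trivial on $C$. So Theorem \ref{th-adjoin} applies with $B_1 = \O_C$.

Now we take the roots one at a time. Suppose the statement holds for $\Y$. Let $\rho: \Y' \to \Y$ be the $r$-th root along the preimage $\D$ of the next component, and use the notation of Section \ref{subsec-prelim-roots}. The curve $\D$ is a root stack of $\PP^1$ at finitely many points. So it has a full strong exceptional collection of line bundles $(L_1, \ldots, L_s)$ \cite{GL}. Each character of each stabilizer of $\D$ occurs in a fiber of some $L_t$. Otherwise the corresponding simple sheaf would be orthogonal to the whole collection.

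Say that a character of the stabilizer at a point of $\E$ has \emph{level} $j$ if $\mu_r$ acts on it as on $\O(-j\E)$. These are exactly the characters in the fibers of the line bundles $g^*L_t \otimes \O(-j\E)$. We claim that, for $0 \leq j \leq r-1$, the category $\langle \rho^*D(\Y), \B_0, \ldots, \B_{j-1} \rangle$ is generated by a locally free anchored collection whose anchor $F_1$ contains all characters outside $\E$, and all characters of levels $0, \ldots, j$ on $\E$. By \eqref{equ-root-sod}, the case $j = r-1$ finishes the proof.

For $j = 0$, pull back the collection from $\Y$. Suppose the claim holds for some $j \leq r-2$. For any integer $m$, the sheaves
$$B_t = g^*(L_t \otimes \O_{\PP^1}(m)) \otimes \O(-j\E), \qquad 1 \leq t \leq s,$$
form a strong exceptional collection generating $\B_j$. For a vector bundle $P$ on $\Y'$, let $N_{P,t}$ be the direct image on $\PP^1$ of $P^\vee|_\E \otimes g^*L_t \otimes \O(-j\E)$. Then $\Ext^k(P, B_t) = H^k(\PP^1, N_{P,t}(m))$.

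Choose $m$ so large that these groups vanish for $k > 0$ and all auxiliary sheaves $P$, and that the sheaves $N_{F_1,t}(m)$ are globally generated. At each point of $\E$ the character of $B_t$ occurs in $F_1$, so there is an equivariant surjection between their fibers. Direct image to the coarse space is exact, so this surjection lifts to a local section of $N_{F_1,t}(m)$. By global generation, some global map $F_1 \to B_t$ is surjective at that point. Thus $B_t$ is a quotient of some $F_1^n$, and Theorem \ref{th-adjoin} applies.

The new anchor surjects onto $F_1$ and onto the kernel $Q_t$ of an epimorphism from a vector bundle to $B_t$. The restriction $Q_t|_\E$ has $\mathcal{T}or_1(B_t, \O_\E) = B_t \otimes \O(-\E)$ as a subbundle. So the new anchor also contains all characters of level $j+1$.
\end{proof}

\section{Orbifold surfaces as modifications of root stacks} \label{sec-modifications}
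From now on $\P$ is the class of torsion-free sheaves, and we call an anchored collection in $\P$ \emph{torsion-free}. Condition (iv) of Theorem \ref{th-adjoin} is automatic for this class. We describe two ways to simplify a stabilizer. For each, we show that a full torsion-free anchored collection on the simpler surface gives one on the original surface.

\subsection{Modifications at a point} \label{subsec-modifications}
\begin{definition}[Local model] \label{def-model}
Let $G \subset \GL_2(\C)$ be finite. A \emph{local model} for $G$ is a diagram $\X_0' \xleftarrow{q} \W_0 \xrightarrow{p} [\AA^2/G]$ of Deligne--Mumford stacks, proper over $\AA^2/G$, such that:
\begin{itemize}
\item[(a)] $p$ and $q$ are isomorphisms away from the origin of $\AA^2/G$.
\item[(b)] $\X_0'$ is smooth and connected. Its coarse space is projective over $\AA^2/G$, with rational exceptional curves.
\item[(c)] $q$ is flat and quasi-finite.
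\end{itemize}
Its functor is $\Phi_0 = Rp_*q^*$.
\end{definition}

Let $x$ be a point of an orbifold surface $\X$ with stabilizer $G$, and let $U$ be a chart at $x$. Pull a local model back to $U$ and glue it, in the \'etale topology of $X$, to the trivial diagram over $X \setminus \{x\}$. We obtain a \emph{modification}
$$\X' \xleftarrow{q} \W \xrightarrow{p} \X, \qquad \Phi = Rp_*q^*: D(\X') \to D(\X).$$
Since $\AA^2/G$ is $\Q$-factorial, the coarse space of $\X'_0$ has a relatively ample divisor supported over the origin. Hence the coarse space $X'$ is projective, and $\X'$ is an orbifold surface. Its branch curves are the strict transforms of those of $\X$, and possibly some rational exceptional curves. The stack $\W$ is integral, because $q$ is flat and is an isomorphism over a dense open set.

The chart identifies complexes on $\X$ supported at $x$ with complexes on $[\AA^2/G]$ supported at the origin. It does the same for complexes on $\X'$ and $\X'_0$ supported on the exceptional locus. The next lemma is a standard locality statement (compare \cite{BS, IU-McKay}).

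\begin{lemma} \label{lem-local}
Suppose $\Phi_0$ is fully faithful. Then $\Phi$ is fully faithful, and ${}^\perp\Phi(D(\X'))$ consists of the complexes supported at $x$ that belong to ${}^\perp\Phi_0(D(\X'_0))$.
\end{lemma}
\begin{proof}
Write $\X'_U$ for the base change to $U$. The maps $\X'_U \to \X'$ and $\X'_U \to \X'_0$ are affine, so their direct image functors are conservative. The quasi-coherent derived categories of these stacks are compactly generated, with the perfect complexes as compact objects \cite{HR}. Therefore the objects pulled back from $\X'$ generate $D(\X'_U)$ as a thick subcategory, and so do those pulled back from $\X'_0$.

Let $\pi': \X' \to X$ be the natural map. For $P, P' \in D(\X')$, the map induced by $\Phi$ on $\RHom$ is obtained by taking global sections of a morphism
$$R\pi'_*\sHom(P, P') \to \pi_*\sHom(\Phi P, \Phi P'),$$
whose formation commutes with flat base change. It is an isomorphism away from $x$. Over $U$ it is an isomorphism for objects pulled back from $\X'_0$, hence for all objects. So $\Phi$ is fully faithful.

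Let $T \in {}^\perp\Phi(D(\X'))$. Twisting $P$ by powers of an ample bundle on $X$ shows that $\pi_*\sHom(T, \Phi P) = 0$ for all $P$. Since $\Phi$ is the identity away from $x$, the complex $T$ is supported at $x$. For any $T$ supported at $x$, the complex $\RHom(T, \Phi P)$ can be computed over $U$. So the two orthogonality conditions agree by the first paragraph.
\end{proof}

\begin{lemma} \label{lem-transport}
Suppose $\Phi$ is fully faithful, and let $\L$ be an ample line bundle on $X'$. Given a torsion-free anchored collection on $\X'$, its image under $\Phi(- \otimes \L^m)$ is a torsion-free anchored collection on $\X$ for all $m \gg 0$.
\end{lemma}
\begin{proof}
Since $q$ is proper and quasi-finite, $\L$ pulls back to an ample bundle on the coarse space of $\W$. Direct image to a coarse space is exact. So Serre vanishing, applied over an \'etale atlas of $\X$, gives $R^kp_*q^*(P \otimes \L^m) = 0$ for any fixed sheaf $P$, all $k > 0$ and $m \gg 0$. Then $\Phi(P \otimes \L^m)$ is a sheaf, as $q$ is flat.

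If $P$ is torsion-free, then it embeds locally in a free module, and so does $q^*P$. Hence $\Phi(P \otimes \L^m)$ is torsion-free. Apply this to the finitely many terms of \eqref{equ-anchored}. These sequences are carried to exact sequences of torsion-free sheaves. The other requirements of Definition \ref{def-anchored} are preserved by any fully faithful functor.
\end{proof}

\subsection{The McKay modification} \label{subsec-McKay}
Let $G \subset \GL_2(\C)$ be finite and put $G_0 = G \cap \SL_2(\C)$. Let $Y_0$ be the $G_0$-Hilbert scheme of $\AA^2$, which is the minimal resolution of $\AA^2/G_0$. Let $Z \subset Y_0 \times \AA^2$ be the universal subscheme. It is finite and flat over $Y_0$, so
$$[Y_0/(G/G_0)] \longleftarrow [Z/G] \longrightarrow [\AA^2/G]$$
is a local model. Its functor is an equivalence by \cite[Theorem 4.1]{IU-McKay}, an equivariant form of the McKay correspondence of \cite{KV, BKR}. Since $G/G_0$ is cyclic, Lemmas \ref{lem-local} and \ref{lem-transport} give the following.

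\begin{proposition} \label{prop-McKay}
Let $\X'$ be the McKay modification of $\X$ at $x$. Then the stabilizers of $\X'$ over $x$ are cyclic, and $\Phi$ is fully faithful. If $\X'$ has a full torsion-free anchored collection, then so does $\X$.
\end{proposition}

\subsection{The weighted modification} \label{subsec-weighted}
Let $G$ be a finite diagonal group such that $\AA^2/G$ is singular. This is the toric surface of the positive quadrant for the lattice $N = \{ v \in \Q^2 \mid \exp(2\pi i v) \in G \}$. The primitive vectors of $N$ on the two axes do not form a basis. So the triangle they span with the origin contains a primitive vector $w \in N$ with positive coordinates.

Write $w = (b_1, b_2)/a$, where $b_1, b_2$ are coprime positive integers. Since $(b_1, b_2) \in N$ and $w$ is primitive, $a$ is an integer. Since $w$ lies in the triangle, we have
\begin{equation} \label{equ-eta}
\eta := b_1 + b_2 \leq a.
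\end{equation}
The monomial valuation with weight $w$ gives a weighted blow-up of $\AA^2/G$. We make it into a local model as follows.

Put $\lambda(t) = \operatorname{diag}(t^{b_1}, t^{b_2})$ and $\tilde{G} = G \cdot \lambda(\Gm)$. Then $\lambda^{-1}(G) = \mu_a$. Let $\Lambda$ be the character group of $\tilde{G}$. Restriction along $\lambda$ is a surjection $\deg: \Lambda \to \Z$ with finite kernel. Let $\tau \in \Lambda$ be the character of degree $a$ with kernel $G$. The character group of $G$ is $\Lambda/\Z\tau$, and we write $\bar\chi$ for the class of $\chi$.

The ring $S = \C[y_1, y_2]$ is $\Lambda$-graded, with $y_i$ of weight $\beta_i$ and $\deg \beta_i = b_i$. Sheaves on $[\AA^2/G]$ are $\Lambda/\Z\tau$-graded $S$-modules. Our shift convention is $M(\chi)_\psi = M_{\chi + \psi}$. With a new coordinate $z$ of weight $-\tau$ on $\AA^1$, put
$$\X'_0 = [((\AA^2 \setminus 0) \times \AA^1)/\tilde{G}], \qquad C = \{z = 0\} \subset \X'_0.$$
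With another coordinate $u$ and the action $(\gamma, t) \cdot (y, u) = (\gamma\lambda(t)y, t^{-1}u)$, put
$$\W_0 = [((\AA^2 \setminus 0) \times \AA^1)/(G \times \Gm)], \qquad \E = \{u = 0\} \subset \W_0.$$
The maps $p(y, u) = (u^{b_1}y_1, u^{b_2}y_2)$ and $q(y, u) = (y, u^a)$ define a local model. Here $q$ is the $a$-th root stack along $C$. Comparing characters gives
\begin{equation} \label{equ-pullbacks}
q^*\O(\chi) = p^*\O(\bar\chi) \otimes \O(-(\deg\chi)\E), \qquad \chi \in \Lambda.
\end{equation}

The stabilizers on $C$ are trivial where $y_1y_2 \neq 0$. At the two remaining points they are the groups $\ker \beta_i$. These are cyclic, because each acts faithfully on the other coordinate. Their orders are
\begin{equation} \label{equ-orders}
|\Lambda/\Z\beta_i| = |G| \, b_i / a < |G|.
\end{equation}

We will use two finite sets of characters:
$$\Theta = \{\chi \in \Lambda \mid -\eta < \deg\chi \leq 0\}, \qquad \Psi = \{\psi \in \Lambda \mid 0 \leq \deg\psi < a - \eta\}.$$
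For $\psi \in \Psi$ of degree $d$, let $I_d \subset S$ be the ideal spanned by the monomials of degree greater than $d$. Define sheaves of finite length on $[\AA^2/G]$ by
$$A_\psi = (S/I_d)(\bar\psi), \qquad B_\psi = A_\psi^*.$$
For every perfect complex $M$ we have
\begin{equation} \label{equ-duality}
\RHom(M, B_\psi) = R\Gamma(M \otimes^L A_\psi)^*.
\end{equation}

\begin{example}[The singularity $\frac{1}{a}(1,1)$]
Here $\X'_0$ is the total space of $\O_{\PP^1}(-a)$. We have $\Theta = \{-1, 0\}$ and $\Psi = \{0, \ldots, a-3\}$. Up to a character, $B_d$ is the dual of $S/(y_1, y_2)^{d+1}$. For $a = 2$ the set $\Psi$ is empty and we recover the McKay modification.
\end{example}

Part (1) of the next proposition, and the existence of an exceptional collection in the complement, are known from \cite{Ka-crepant, Ka-toric2}. We include the short proofs because we need these particular generators and formula \eqref{equ-key}.

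\begin{proposition} \label{prop-weighted}
Let $\X'$ be the modification of $\X$ at $x$ given by the above model.
\begin{itemize}
\item[(1)] $\Phi_0(\O(\chi)) = \O(\bar\chi)$ for $\chi \in \Theta$, and $\Phi$ is fully faithful.
\item[(2)] The sheaves $B_\psi$, $\psi \in \Psi$, listed by non-increasing degree, form a strong exceptional collection that generates ${}^\perp\Phi(D(\X'))$.
\item[(3)] For $P$ in $D(\X')$ or $D(\X'_U)$ there is an isomorphism, natural in $P$:
\begin{equation} \label{equ-key}
\RHom(\Phi P, B_\psi) \cong R\Gamma(P \otimes^L \O_C(\psi))^*.
\end{equation}
\item[(4)] Each $B_\psi$ is a quotient of a direct sum of line bundles $\O(\bar\chi)$ with $\chi \in \Theta$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) The cohomology of the structure sheaf of $(\AA^2 \setminus 0) \times \AA^1$ consists of the polynomial ring in $H^0$, and of an $H^1$ concentrated in degrees at most $-\eta$. Hence $Rp_*\O(j\E) = \O$ for $0 \leq j < \eta$. With \eqref{equ-pullbacks} this gives the first claim.

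The line bundles $\O(\chi)$, $\chi \in \Lambda$, generate $D(\X'_0)$. Those with $\chi \in \Theta$ already suffice, because of the Koszul sequences
$$0 \to \O(\chi) \to \O(\chi + \beta_1) \oplus \O(\chi + \beta_2) \to \O(\chi + \beta_1 + \beta_2) \to 0.$$
For $\chi, \chi' \in \Theta$ we have $|\deg(\chi' - \chi)| < \eta$, so
$$\RHom(\O(\chi), \O(\chi')) = S[z]_{\chi' - \chi}, \qquad \RHom(\O(\bar\chi), \O(\bar\chi')) = S[z, z^{-1}]_{\chi' - \chi}.$$
As $\Phi_0$ is the identity away from the origin, it induces the inclusion of the first space in the second. A monomial with a negative power of $z$ has degree at least $a$. So by \eqref{equ-eta} the two spaces are equal. Thus $\Phi_0$ is fully faithful, and so is $\Phi$ by Lemma \ref{lem-local}.

(2) Let $\C_\phi$ be the simple sheaf at the origin of weight $\bar\phi$. The module $\Ext_S^k(\C, S)$ vanishes for $k \neq 2$. For $k = 2$ it is one-dimensional, of weight $-\beta_1 - \beta_2$. So a complex supported at the origin is left orthogonal to $\O(\bar\chi)$ if and only if $\C_{-\chi - \beta_1 - \beta_2}$ is not a composition factor of its cohomology sheaves.

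As $\chi$ runs over $\Theta$, the characters $-\chi - \beta_1 - \beta_2$ run over those with degree in $[-\eta, 0)$. Together with $\Psi$, they represent each class of $\Lambda/\Z\tau$ exactly once. By Lemma \ref{lem-local}, ${}^\perp\Phi(D(\X'))$ is therefore generated by the $\C_\phi$ with $\phi \in \Psi$.

Let $\phi, \psi \in \Psi$ and $d = \deg\psi$. By \eqref{equ-duality}, $\Ext^k(\C_\phi, B_\psi)$ is dual to the part of $\Tor_k^S(\C, (S/I_d)(\psi))$ with weights in $-\phi + \Z\tau$. For $k = 0$ the only weight is $-\psi$. For $k > 0$ all weights have degree at least $1$, because $I_d(\psi)$ lives in positive degrees. They have degree at most $\eta$ by the Koszul resolution of $\C$, because $(S/I_d)(\psi)$ lives in degrees at most $0$. Adding $\deg\phi$ gives a number in $[1, a-1]$, which is not divisible by $a$. Hence $\RHom(\C_\phi, B_\psi)$ is $\C$ if $\phi = \psi$, and is zero otherwise.

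The composition factors of $B_\psi$ are the $\C_\phi$, $\phi \in \Psi$, with multiplicities $\dim S_{\psi - \phi}$. It follows that $\RHom(B_\psi, B_\phi)$ is concentrated in degree zero, of dimension $\dim S_{\psi - \phi}$. This number is $1$ if $\phi = \psi$. It is $0$ if $\phi \neq \psi$ and $\deg\phi \geq \deg\psi$. So the collection is strong and exceptional. By induction on the degree it generates all the $\C_\phi$, $\phi \in \Psi$.

(3) The image of $I_d$ in $\O_{\W_0}$ lies in $\O(-(d+1)\E)$. With \eqref{equ-pullbacks} this gives a map
$$Lp^*A_\psi \to q^*\O(\psi) \otimes \big(\O(d\E)/\O(-\E)\big).$$
The functor $q_*$ is exact. We have $q_*\O(-\E) = \O(-C)$, and $q_*\O(d\E) = \O$ because $0 \leq d < a$. So we get a map $\theta: q_*Lp^*A_\psi \to \O_C(\psi)$, through which the restriction $\O(\psi) \to \O_C(\psi)$ factors. By the projection formula,
\begin{equation} \label{equ-projection}
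R\Gamma(\Phi_0 P \otimes^L A_\psi) = R\Gamma(P \otimes^L q_*Lp^*A_\psi).
\end{equation}

Take $P = \O(\chi)$ with $\chi \in \Theta$. By (1), the left side of \eqref{equ-projection} is the part of $S/I_d$ with weights in $\chi + \psi + \Z\tau$. Since $d - \eta < \deg(\chi + \psi) \leq d < a$, this part is $S_{\chi + \psi}$. Also $R\Gamma(\O_C(\chi + \psi)) = S_{\chi + \psi}$, because $\deg(\chi + \psi) > -\eta$. The map induced by $\theta$ between these two spaces is surjective, since the restriction $S[z]_{\chi + \psi} \to S_{\chi + \psi}$ factors through it. Hence it is bijective.

These $P$ generate $D(\X'_0)$, so $\theta$ is an isomorphism. Its source and target are supported on $C$, so it gives an isomorphism on $\X'_U$ and on $\X'$ as well. Now \eqref{equ-key} follows from \eqref{equ-duality} and the projection formula.

(4) The module $B_\psi$ is generated by the duals of the monomials in the socle of $S/I_d$. These monomials have degree in $(d - \eta, d]$. So the generators have weights $\bar\phi$ with $0 \leq \deg\phi < \eta$, that is, with $-\phi \in \Theta$.
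\end{proof}

\begin{proposition} \label{prop-weighted-step}
Let $\X'$ be a weighted modification of $\X$. If $\X'$ has a full torsion-free anchored collection, then so does $\X$.
\end{proposition}
\begin{proof}
Twist the collection on $\X'$ by a high power of an ample bundle $\L$ on $X'$, and let $F_1$ be its anchor. By Lemma \ref{lem-transport}, its image under $\Phi$ is a torsion-free anchored collection. The stack $\X'$ is a scheme near the generic point of $C$, and $\L$ is ample on the coarse space of $\X'_U$. So if the power is high enough, then for each $\chi \in \Theta$ there is a map $t_\chi: \O(\chi) \to F_1$ on $\X'_U$ whose restriction to $C$ is generically nonzero.

By Proposition \ref{prop-weighted}(2), the $B_\psi$ extend the image to a full exceptional collection on $\X$, and they satisfy condition (ii) of Theorem \ref{th-adjoin}. We check conditions (i) and (iii).

If $P$ is a torsion-free sheaf on $\X'$, then $P \otimes^L \O_C$ is a sheaf, because $C$ is a Cartier divisor. It has no cohomology in negative degrees, so \eqref{equ-key} gives $\Ext^{>0}(\Phi P, B_\psi) = 0$. This proves (i).

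Since $C$ is integral, the map $H^0(\O_C(\chi + \psi)) \to H^0(F_1 \otimes \O_C(\psi))$ induced by $t_\chi$ is injective. By the naturality of \eqref{equ-key}, composition with $\Phi(t_\chi)$ is a surjection
$$\Hom(\Phi F_1, B_\psi) \to \Hom(\O(\bar\chi), B_\psi).$$
The first space is the same over $U$ and over $X$, as $B_\psi$ is supported at $x$. So the images of the maps $\Phi F_1 \to B_\psi$ contain the images of all maps $\O(\bar\chi) \to B_\psi$ with $\chi \in \Theta$. By Proposition \ref{prop-weighted}(4) they generate $B_\psi$. This proves (iii), and Theorem \ref{th-adjoin} gives the required collection.
\end{proof}

\section{Strong collections on orbifold surfaces} \label{sec-proofs}
We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{th-intro-main}]
Only finitely many points of $\X$ have non-cyclic stabilizer. Perform the McKay modification at each of them, so that all stabilizers become cyclic. Then, as long as the coarse space is singular, perform a weighted modification at a singular point. Stabilizers stay cyclic. By \eqref{equ-orders}, each step replaces one singular point by at most two whose stabilizers are strictly smaller. So the process stops.

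We reach an orbifold surface $\Y$ with cyclic stabilizers whose coarse space $Y$ is smooth and rational. By Proposition \ref{prop-bottom}, $\Y$ is an iterated root stack of $Y$ along a simple normal crossings divisor. The components of this divisor are the normalizations of the branch curves of $\X$, together with some rational curves. The functors of the modifications compose to a fully faithful functor $D(\Y) \to D(\X)$.

$(1) \Rightarrow (3)$. By Proposition \ref{prop-roots}, $\Y$ has a full locally free anchored collection, which is in particular torsion-free. Apply Propositions \ref{prop-weighted-step} and \ref{prop-McKay} to the modifications in reverse order. This gives a full torsion-free anchored collection on $\X$. It is a full strong exceptional collection of torsion-free sheaves.

$(3) \Rightarrow (2)$ is immediate.

$(2) \Rightarrow (1)$. Let $\Gamma$ be the normalization of a branch curve of $\X$. Pull-back from a coarse space is fully faithful. So Section \ref{subsec-prelim-roots} embeds $D(\Gamma)$ in $D(\Y)$, and hence in $D(\X)$. The derived category of a smooth projective curve is saturated, so its image is admissible \cite{BK}. Thus $K_0(\Gamma) = \Z \oplus \operatorname{Pic}(\Gamma)$ is a direct summand of $K_0(\X)$, which is finitely generated by (2). This forces $\Gamma$ to have genus zero.
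\end{proof}

\begin{proof}[Proof of Theorem \ref{th-intro-toric}]
Suppose first that the generic stabilizer is trivial. The coarse space is a projective toric surface, and the branch curves are closures of torus orbits. All of these are rational, so Theorem \ref{th-intro-main} applies.

In general, a toric Deligne--Mumford stack is obtained from one with trivial generic stabilizer by taking roots of finitely many line bundles \cite{FMN}. Taking an $r$-th root of a line bundle replaces the category of coherent sheaves by the direct sum of $r$ copies of it \cite[Theorem 1.5]{IU-McKay}. Concatenating full strong collections of the summands gives a full strong collection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-intro}]
A canonical stack has no branch curves, and log del Pezzo surfaces are rational with quotient singularities. The branch curves of $[S/G]$ are the components of the branch divisor of $S \to S/G$. So both cases satisfy condition (1) of Theorem \ref{th-intro-main}.
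\end{proof}

\end{document}
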